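\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\title[Hantzsche--Wendt cusps from four hexagons]{Hantzsche--Wendt cusps from four hexagons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Ferrari, Kolpakov and Slavich: there is an orientable cusped hyperbolic $4$-manifold whose cusp sections are all homeomorphic to the Hantzsche--Wendt manifold. We arrange the facets of the ideal $24$-cell in four hexagons and colour each hexagon alternately with a reflection and its negative. A pigeonhole argument then identifies all the cusps at once.
\end{abstract}

\maketitle

\section{Introduction}

A complete hyperbolic $4$-manifold of finite volume has finitely many ends, called \emph{cusps}. Each of them is homeomorphic to the product of a half-line and a closed flat $3$-manifold, its \emph{section}. Six flat manifolds can occur as sections in the orientable case, and only one of them, the Hantzsche--Wendt manifold, has the rational homology of a sphere. The purpose of this note is to give an elementary proof of the following result.

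\begin{thm}[Ferrari--Kolpakov--Slavich \cite{FKS}]\label{thm:intro}
There is a complete, non-compact, orientable hyperbolic $4$-manifold of finite volume in which every cusp section is homeomorphic to the Hantzsche--Wendt manifold.
\end{thm}

This theorem answered a question of Gol\'enia and Moroianu, who had shown that the Laplacian on the $2$-forms of such a manifold has no essential spectrum \cite{GM}.

The original proof colours the ideal $24$-cell by means of a representation of the binary tetrahedral group in $\mathrm{GL}(4,\mathbb{F}_2)$. The colours at one vertex are read from a table of $24$ matrices, the cusp section there is recognised through the Choi--Park formula for the cohomology of real toric spaces, and symmetry takes care of the other vertices. Rizzi \cite{Rizzi} found a second proof, which Chen and Rizzi \cite{CR} streamlined and extended to every closed flat $3$-manifold. They glue copies of a Coxeter polytope into a one-cusped manifold with corners, verify that it is developable, and then apply Davis' basic construction and the virtual torsion-freeness of Coxeter groups.

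From \cite{FKS} we keep the idea of colouring the $24$-cell and of labelling its facets by quaternions. What is new is the description of the colouring, in formula \eqref{eq:colouring}, and the way its cusps are identified. The colouring singles out $24$ triangles, at most three of which meet at any vertex. As there are only $24$ vertices, exactly three meet at each of them, and this forces the holonomy of every cusp section to be non-cyclic. No table, cohomology computation or analysis of symmetries is needed.

\subsection*{Outline of the paper}
Section~\ref{sec:prelim} states the classical facts that we use. Section~\ref{sec:cube} gives a criterion for a coloured cube to produce the Hantzsche--Wendt manifold. Section~\ref{sec:24} defines the colouring and proves Theorem~\ref{thm:intro}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Colourings and cusp sections}\label{sec:colourings}
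Let $\mathcal{P}$ be a Euclidean or hyperbolic right-angled polytope of finite volume, and let $\Gamma(\mathcal{P})$ be the group generated by the reflections $r_F$ in its facets $F$. This group is discrete, with fundamental domain $\mathcal{P}$. Its defining relations say that each $r_F$ is an involution and that reflections in adjacent facets commute. The stabiliser $\Gamma_p$ of a point or ideal vertex $p$ of $\mathcal{P}$ is generated by the reflections in the facets through $p$. See \cite{Vinberg} for these facts.

Let $W\cong\mathbb{F}_2^4$ be the multiplicative group of diagonal $4\times4$ matrices with diagonal entries $\pm1$. A \emph{colouring} of $\mathcal{P}$, in the sense of \cite{Vesnin,DJ}, assigns an element $\lambda(F)\in W$ to each facet $F$. By the presentation above, it defines a homomorphism $\lambda\colon\Gamma(\mathcal{P})\to W$ with $\lambda(r_F)=\lambda(F)$.

Suppose that $\mathcal{P}\subset\mathbb{H}^4$ and that $\ker\lambda$ acts freely. Since $\ker\lambda$ has finite index, $\mathbb{H}^4/\ker\lambda$ is a complete hyperbolic manifold of finite volume. Each of its cusps is represented by a $\Gamma(\mathcal{P})$-translate of an ideal vertex $p$ of $\mathcal{P}$. Since $\ker\lambda$ is normal, the section of this cusp is homeomorphic to
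\begin{equation}\label{eq:section}
H_p/(\Gamma_p\cap\ker\lambda),
\end{equation}
where $H_p\cong\mathbb{R}^3$ is a small horosphere about $p$. The group $\Gamma_p$ acts on $H_p$ as the reflection group of the \emph{vertex figure} $H_p\cap\mathcal{P}$, whose faces inherit the colours of the facets through $p$.

\subsection{Flat 3-manifolds}\label{sec:flat}
The \emph{holonomy group} of a closed flat manifold $\mathbb{R}^3/K$ is the group of linear parts of the elements of $K$. Up to homeomorphism there are six closed orientable flat $3$-manifolds. Five have cyclic holonomy, of order $1$, $2$, $3$, $4$ and $6$. The sixth has holonomy $\mathbb{Z}/2\times\mathbb{Z}/2$ and is the Hantzsche--Wendt manifold (see \cite{HW} or \cite[Theorem 3.5.5]{Wolf}).

\section{Pairing the faces of the 3-cube}\label{sec:cube}

\begin{prop}\label{prop:cube}
Let $\lambda$ be a colouring of a Euclidean cube such that $\ker\lambda$ acts freely on $\mathbb{R}^3$ and preserves orientation. Suppose that the six faces can be partitioned into three pairs of adjacent faces so that the two colours in each pair have product $-I$. Then $\mathbb{R}^3/\ker\lambda$ is the Hantzsche--Wendt manifold.
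\end{prop}

\begin{proof}
Each pair of faces shares an edge. No two of these three edges are parallel: otherwise their pairs would use up the four faces parallel to that direction, and the third pair would consist of opposite faces. So we may choose coordinates in which the $m$-th edge is parallel to the $m$-th axis.

The product of the reflections in the faces of the $m$-th pair is the half-turn $\rho_m$ about the $m$-th edge, and $\lambda(\rho_m)=-I$. Hence $\ker\lambda$ contains $\rho_1\rho_2$ and $\rho_1\rho_3$. Their linear parts $\mathrm{diag}(-1,-1,1)$ and $\mathrm{diag}(-1,1,-1)$ generate a non-cyclic group, and we conclude by Section~\ref{sec:flat}.
\end{proof}

The picture behind this proposition is well known. The three half-turns generate the group of the Euclidean Borromean rings orbifold, which the Hantzsche--Wendt manifold double covers (see \cite{Zimmermann}).

\section{Colouring the 24-cell}\label{sec:24}

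Identify $\mathbb{R}^4$ with the quaternions, and let
\[
\mathfrak{H}=\bigl\{\pm1,\ \pm\mathbf{i},\ \pm\mathbf{j},\ \pm\mathbf{k},\ \tfrac12(\pm1\pm\mathbf{i}\pm\mathbf{j}\pm\mathbf{k})\bigr\}
\]
be the group of the $24$ Hurwitz units. In the Klein model of $\mathbb{H}^4$, the inequalities $\langle x,q\rangle\le1/\sqrt2$ for $q\in\mathfrak{H}$ define the regular ideal $24$-cell $\mathcal{Z}$, which has one facet $F_q$ for each $q$. We need only its standard properties (see, for example, \cite[Section 3]{KS}).
\begin{enumerate}
\item[(a)] The polytope $\mathcal{Z}$ is right-angled and has $24$ vertices, all ideal. Its vertex figures are cubes. In particular, a point of $\mathbb{H}^4$ lies on at most three facets.
\item[(b)] If the angle between $q$ and $q'$ is $\pi/3$, then $F_q$ and $F_{q'}$ meet in an ideal triangle. If the angle exceeds $\pi/2$, then they do not meet, even at infinity.
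\end{enumerate}
The last assertion holds because the hyperplane of $F_q$ cuts off a cap of radius $\pi/4$ about $q$ from the sphere at infinity.

The unit $\zeta=\frac12(1+\mathbf{i}+\mathbf{j}+\mathbf{k})$ has real part $\cos(\pi/3)$. It therefore has order $6$, and each coset $\{q,\zeta q,\dots,\zeta^5q\}$ in $\mathfrak{H}$ is a regular hexagon centred at the origin, with its vertices listed in cyclic order. No two vertices of such a hexagon are orthogonal, so the four cosets are represented by $q_1=1$, $q_2=\mathbf{i}$, $q_3=\mathbf{j}$ and $q_4=\mathbf{k}$.

Let $R_m\in W$ be the reflection that changes the sign of the $m$-th coordinate. Colour the $m$-th hexagon alternately with $R_m$ and $-R_m$:
\begin{equation}\label{eq:colouring}
\lambda(F_{\zeta^nq_m})=(-1)^nR_m,\qquad n\in\mathbb{Z}/6,\quad m=1,2,3,4.
\end{equation}
The labels of two distinct facets of the same colour make an angle of $2\pi/3$. Thus, by (b),
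\begin{equation}\label{eq:disjoint}
\text{\emph{distinct facets of the same colour do not meet, even at infinity.}}
\end{equation}

Theorem~\ref{thm:intro} follows from the next statement.

\begin{thm}\label{thm:main}
For the colouring \eqref{eq:colouring}, the quotient $\mathcal{M}=\mathbb{H}^4/\ker\lambda$ is a complete, non-compact, orientable hyperbolic manifold of finite volume. Each of its cusp sections is homeomorphic to the Hantzsche--Wendt manifold.
\end{thm}

\begin{proof}
Every colour $\pm R_m$ has determinant $-1$. So each element of $\ker\lambda$ is a product of an even number of reflections, and preserves orientation.

The stabiliser of a point of $\mathcal{Z}$ is generated by at most three commuting reflections. Its non-trivial orientation-preserving elements are therefore of the form $r_Fr_G$, where $F$ and $G$ are distinct facets that meet. By \eqref{eq:disjoint}, none of them lies in $\ker\lambda$. As $\ker\lambda$ is normal and the translates of $\mathcal{Z}$ cover $\mathbb{H}^4$, the action of $\ker\lambda$ is free. Hence $\mathcal{M}$ is a complete orientable hyperbolic manifold of finite volume, and it is non-compact because $\mathcal{Z}$ is.

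To find the cusp sections, call the $24$ triangles $F_q\cap F_{\zeta q}$, $q\in\mathfrak{H}$, \emph{marked}. By \eqref{eq:colouring}, the colours of the two facets containing a marked triangle have product $-I$.

A facet $F_q$ contains exactly two marked triangles. They have no common vertex, by \eqref{eq:disjoint}, since they lie in the equally coloured facets $F_{\zeta^{-1}q}$ and $F_{\zeta q}$. So the marked triangles at a vertex $p$ determine disjoint pairs among the six facets through $p$. In particular, there are at most three marked triangles at $p$. But the marked triangles have $24\cdot3$ corners in total, and $\mathcal{Z}$ has $24$ vertices. Hence there are exactly three at every vertex.

The six faces of every vertex figure are thus partitioned into three pairs of adjacent faces, with colours multiplying to $-I$ in each pair. The group $\Gamma_p\cap\ker\lambda$ acts freely on $H_p$ and preserves its orientation, by the first part of the proof. Proposition~\ref{prop:cube} now shows that every cusp section \eqref{eq:section} is the Hantzsche--Wendt manifold.
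\end{proof}

\subsection{The volume and the cusps of $\mathcal{M}$}
By \eqref{eq:disjoint}, the three pairs at a vertex come from three different hexagons. The colours there are therefore $\pm R_a,\pm R_b,\pm R_c$ with $a,b,c$ distinct, and these generate $W$. So exactly one cusp lies over each vertex, and $\mathcal{M}$ has $24$ cusps. It consists of $|W|=16$ copies of $\mathcal{Z}$, each of volume $4\pi^2/3$.

These figures agree with those of the manifold in \cite{FKS}. In fact, a computer enumeration reported in \cite[Section 4.1]{FKS} finds only one equivalence class of rank $4$ colourings of $\mathcal{Z}$ with the properties in Theorem~\ref{thm:main}. By that enumeration, which plays no part in our proof, $\mathcal{M}$ is isometric to the manifold of Ferrari, Kolpakov and Slavich.

Finally, the partition of $\mathfrak{H}$ into four hexagons is classical. It is a discrete form of the Hopf fibration, and is illustrated in \cite[Section 6]{CM}.

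\end{document}
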